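# PBW bases of Demazure modules beyond triangular elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fourier constructed polytopal monomial bases of PBW graded Demazure modules in type A for permutations avoiding 4231 and 2413. We extend these bases, and the resulting degenerations of Schubert varieties, to all permutations avoiding 4231, 35142 and 42513. This covers all smooth Schubert varieties, all fully commutative elements, and every Demazure module whose highest weight involves at most two fundamental weights. The main step transfers the Knutson–Miller Gröbner basis theorem to an exterior algebra. We also show that Fourier's theorem cannot be extended in full to all permutations, whatever polytopes are used.

## 1. Introduction

### 1.1. Notation

We work over $\mathbb C$. Let $V(\lambda)$ be the simple $\mathfrak{gl}_n$-module with highest weight $\lambda=(\lambda_1\ge\dots\ge\lambda_n=0)$ and highest weight vector $v_\lambda$. The fundamental weights are $\omega_1,\dots,\omega_{n-1}$.

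The elements of $\Phi=\{(i,j):1\le i<j\le n\}$ are called *roots*, and $f_{ij}=E_{ji}$. A set $A\subseteq\Phi$ is *closed* if $(i,j),(j,k)\in A$ implies $(i,k)\in A$. Then $\mathfrak n_A=\langle f_\alpha:\alpha\in A\rangle$ is a Lie algebra. The module $V_A(\lambda)=U(\mathfrak n_A)v_\lambda$ has the PBW filtration
$$F_m=U(\mathfrak n_A)_{\le m}\,v_\lambda .$$
The associated graded space $V_A(\lambda)^a$ is a cyclic $S(\mathfrak n_A)$-module with generator $v_\lambda^a$. There is a natural graded map
$$\iota:V_A(\lambda)^a\longrightarrow V(\lambda)^a:=V_\Phi(\lambda)^a .$$

For $w\in S_n$, the set $A=\operatorname{Inv}(w)=\{(i,j)\in\Phi:w(i)>w(j)\}$ is closed, and the PBW theorem gives $U(\mathfrak n^+)_{\le m}v_{w\lambda}=wF_m$. So $w$ identifies $V_A(\lambda)$, as a filtered space, with the Demazure module $V_w(\lambda)=U(\mathfrak n^+)v_{w\lambda}$. The filtered module $V_w(\lambda)$ depends only on $w\lambda$. So does the injectivity of $\iota$, because $wU(\mathfrak n_\Phi)_{\le m}v_\lambda=U(\mathfrak{gl}_n)_{\le m}v_{w\lambda}$.

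Let $X_A(\lambda)$ be the closure of $\exp(\mathfrak n_A)[v_\lambda]$ in $\mathbb P(V_A(\lambda))$. For $A=\operatorname{Inv}(w)$ it is a translate of a Schubert variety. Let $X_A^a(\lambda)\subseteq\mathbb P(V_A(\lambda)^a)$ be the orbit closure of $[v^a_\lambda]$ under the vector group $\mathbb C^A$.

### 1.2. Previous results

Roots $(a,b),(c,d)$ *cross* if $a<c<b<d$. A closed set $A$ is *triangular* if it contains $(a,d)$ and $(c,b)$ whenever $(a,b),(c,d)\in A$ cross. The set $\operatorname{Inv}(w)$ is triangular exactly when $w$ avoids 4231 and 2413 [CFF].

* Feigin, Fourier and Littelmann [FFL] parametrized a monomial basis of $V(\lambda)^a$ by the lattice points of the FFLV polytope.
* Fourier [Fo] proved that, for triangular $A$, a face of this polytope gives a basis of $V_A(\lambda)^a$. These faces are normal and their lattice point sets are Minkowski additive in $\lambda$. He deduced flat PBW and toric degenerations of $X_A(\lambda)$.
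* Biswal and Fourier [BF] treated arbitrary $w$ when $\lambda$ is a multiple of one fundamental weight.
* Kambaso [Ka] treated reflections $w$, using other polytopes.
* Balla, Fourier and Kambaso [BFK] extended [Fo] to type C. They also showed that, for regular $\lambda$, these faces give no further cases.

These are the strongest results on such bases that I know of.

### 1.3. New results

Say that $(a,b)$ *contains* $(i,j)$ if $a\le i<j\le b$. A root is *covered* if some root of $A$ contains it.

**Definition.** A closed set $A$ is *locally triangular* if $(a,d),(c,b)\in A$ whenever $(a,b),(c,d)\in A$ cross and $(a,d)$ is covered.

Order roots componentwise. The *span* of a chain $(i_1,j_1)<\dots<(i_r,j_r)$ is $(i_1,j_r)$. A chain in $A$ is *admissible* if its span is covered. Put
$$P_A(\lambda)=\Big\{s\in\mathbb R_{\ge0}^A:\ \sum_{\alpha\in C}s_\alpha\le\lambda_i-\lambda_j\ \text{ for each admissible chain $C$ of span }(i,j)\Big\}$$
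and $S_A(\lambda)=P_A(\lambda)\cap\mathbb Z^A$. These are Dyck path inequalities as in [FFL, Fo]. For triangular $A$ we recover Fourier's face (see §2). In general $P_A(\lambda)$ is larger than that face. Write $f^s=\prod_\alpha f_\alpha^{s_\alpha}$ and $|s|=\sum_\alpha s_\alpha$.

For $(i,j)\in A$ put
$$I_{ij}=\{a\ge i:(a,j)\in A\},\qquad J_{ij}=\{b\le j:(i,b)\in A\},\qquad G_{ij}=(I_{ij}\times J_{ij})\cap\Phi .$$

List from left to right the roots of $A$ that are maximal under containment. Call $A$ *thin* if every two consecutive maximal roots $(a,b),(c,d)$ that cross satisfy both of the following:

* the roots of $A$ contained in $(c,b)$ form a chain;
* $A$ has no root $(i,j)$ with $c<i<b<j$, or $A$ has no root $(i,j)$ with $i<c<j<b$.

Triangular sets are thin, since their maximal roots never cross.

**Theorem A.** *Let $A$ be locally triangular and let $\lambda,\mu$ be dominant.*

1. *The vectors $f^sv_\lambda^a$, $s\in S_A(\lambda)$, form a basis of $V_A(\lambda)^a$.*
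2. *The annihilator of $v^a_\lambda$ in $S(\mathfrak n_A)$ is generated by the coefficients of the following polynomials in variables $x_a,y_b$:*
$$\Big(\sum_{(a,b)\in G_{ij}}x_ay_bf_{ab}\Big)^{\lambda_i-\lambda_j+1},\qquad (i,j)\in A.\tag{1}$$
3. *The map $\iota$ and the Cartan map $V_A(\lambda+\mu)^a\to V_A(\lambda)^a\otimes V_A(\mu)^a$ are injective.*
4. *$X_A(\lambda)$ degenerates flatly to $X^a_A(\lambda)$, which degenerates flatly to the normal toric variety of the rational polytope $P_A(\lambda)$. The variety $X^a_A(\lambda)$ is projectively normal and arithmetically Cohen–Macaulay.*
5. *If $A$ is thin, then $S_A(\lambda)+S_A(\mu)=S_A(\lambda+\mu)$ and $P_A(\lambda)$ is a normal lattice polytope.*

*For an arbitrary closed set $A$, the vectors in part 1 are linearly independent. They span for all $\lambda$ only if $A$ is locally triangular.*

**Theorem B.**

1. *$\operatorname{Inv}(w)$ is locally triangular if and only if $w$ avoids $4231$, $35142$ and $42513$.*
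2. *Let $w\in S_n$ be arbitrary and $\lambda=p\omega_k+q\omega_l$, with $k<l$ and $p,q\ge0$. Obtain $w'$ from $w$ by sorting the first $k$ entries increasingly, the next $l-k$ decreasingly, and the rest increasingly. Then $w'\lambda=w\lambda$ and $\operatorname{Inv}(w')$ is locally triangular. So parts 1–4 of Theorem A apply to $V_w(\lambda)=V_{w'}(\lambda)$.*

The class in Theorem B(1) contains all 321-avoiding (fully commutative) permutations. It contains all smooth permutations, which are those avoiding 3412 and 4231 [LS]. More generally, it covers the Schubert varieties defined by inclusions [GR]. In $S_5$ it has 101 elements, against 88 triangular ones, and all 101 are thin (§6).

The next theorem shows that restrictions on $w$ or $\lambda$ are unavoidable.

**Theorem C.**

1. *Let $w=645231$ and $\lambda=\omega_1+\omega_2+\omega_4+\omega_5$. Then $\iota$ is not injective. Moreover, the modules $V_w(\mu)^a$ admit no monomial bases whose exponent sets are Minkowski additive in $\mu$.*
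2. *Let $w=(8,10,4,6,9,2,5,7,1,3)$ and $\lambda=2\omega_2+\omega_5+2\omega_8$. Then $\iota$ is not injective. Hence Theorem B(2) does not extend to three fundamental weights.*

Injectivity of $\iota$ is stated without a hypothesis on $w$ in [CFF, §2.3]. The argument there compares the filtrations of the enveloping algebras, and Theorem C shows that this comparison does not pass to the modules. The main theorem of [CFF] concerns certain triangular elements, for which $\iota$ is injective.

The spanning argument below follows the straightening method of [FFL, Fo]. Linear independence needs a new argument, because our monomials need not be FFLV monomials or products of basis monomials for fundamental weights. The problem of finding bases for all pairs $(w,\lambda)$ is not solved here.

## 2. Combinatorics

Let $A$ be locally triangular. Then:

$(*)$ If $(a,b)\le(c,d)$ lie in $A$, $c\le b$, and $(a,d)$ is covered, then $(a,d)\in A$. If also $c<b$, then $(c,b)\in A$.

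This is trivial if $a=c$ or $b=d$. It is closedness if $c=b$, and otherwise it is the definition. Applying $(*)$ to $(i,b)\le(a,j)$ shows that $G_{ij}\subseteq A$ for all $(i,j)\in A$.

Call a chain $(i_1,j_1)<\dots<(i_r,j_r)$ *linked* if $i_{p+1}\le j_p$ for all $p<r$.

**Lemma 1.** *If $s\in\mathbb R^A_{\ge0}\setminus P_A(\lambda)$, then there are $(i,j)\in A$ and a chain $C\subseteq G_{ij}$ with $\sum_{\alpha\in C}s_\alpha>\lambda_i-\lambda_j$.*

*Proof.* Take an admissible chain whose inequality fails, and cut it into maximal linked pieces. Their spans are disjoint subintervals of the original span. So the pieces are admissible, and their bounds add up to at most the original bound. The inequality therefore fails for some piece $C=\{(i_1,j_1)<\dots<(i_r,j_r)\}$.

Induction on $q$, applying $(*)$ to $(i_p,j_{q-1})\le(i_q,j_q)$, gives $(i_p,j_q)\in A$ for all $p\le q$. Hence $(i_1,j_r)\in A$ and $C\subseteq G_{i_1j_r}$. ∎

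If $A$ is triangular, the same induction shows that every linked chain in $A$ is admissible. The inequalities of all chains in $A$ then hold on $P_A(\lambda)$. So $P_A(\lambda)$ is the face of the FFLV polytope $P_\Phi(\lambda)$ used in [Fo].

**Proof of Theorem B.** (1) An occurrence of 4231 at positions $a<c<b<d$ gives crossing inversions $(a,b),(c,d)$ for which $(a,d)$ is an inversion and $(c,b)$ is not. The first four entries of 35142, and the last four entries of 42513, give crossing inversions for which $(a,d)$ is not an inversion. In both cases $(a,d)$ is covered by the inversion formed by the first and fifth entries. So avoidance is necessary.

Conversely, suppose the definition fails for crossing inversions $(a,b),(c,d)$, with $(a,d)$ contained in an inversion $(i,j)$. If $w(c)<w(b)$, the positions $a,c,b,d$ carry 4231. Otherwise $(a,d)$ is not an inversion, so
$$w(b)<w(a)<w(d)<w(c).$$
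Since $w(i)>w(j)$, one of the following cases occurs. In each, the condition forces the listed positions to be distinct.

| Condition | Positions | Pattern |
|---|---|---|
| $w(j)<w(b)$ | $c,b,d,j$ | 4231 |
| $w(b)<w(j)<w(a)$ | $a,c,b,d,j$ | 35142 |
| $w(i)>w(c)$ | $i,a,c,b$ | 4231 |
| $w(d)<w(i)<w(c)$ | $i,a,c,b,d$ | 42513 |
| $w(a)<w(j)<w(i)<w(d)$ | $i,c,b,d,j$ | 35142 |

(2) Sorting within the three blocks does not change $w\lambda$. Every subsequence of $w'$ is a concatenation of an increasing, a decreasing and an increasing sequence, so its descent set is an interval. The descent sets of the three patterns are $\{1,3\}$, $\{2,4\}$ and $\{1,3\}$. Hence $w'$ avoids them. ∎

## 3. Relations and spanning

In this section $A$ is locally triangular. Let $\mathcal I\subseteq S(\mathfrak n_A)$ be the ideal generated by the coefficients of the polynomials (1).

**Lemma 2.** *The ideal $\mathcal I$ annihilates $v^a_\lambda$.*

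*Proof.* Fix $(i,j)\in A$ and put $N=\lambda_i-\lambda_j+1$. The space
$$\mathfrak q=\langle E_{ba}:a\in I_{ij},\ b\in J_{ij}\rangle$$
is closed under matrix multiplication, so it is a Lie algebra. Its strictly lower triangular part lies in $\mathfrak n_A$, because $G_{ij}\subseteq A$. Its upper triangular part preserves $\mathbb Cv_\lambda$. By the PBW theorem,
$$U(\mathfrak q)_{\le m}v_\lambda\subseteq F_m.\tag{2}$$

Let $\mathfrak l$ be the general linear Lie algebra on the indices $i,\dots,j$. The vector $v_\lambda$ generates a simple $\mathfrak l$-module with highest weight $(\lambda_i,\dots,\lambda_j)$. On it, $E_{ii}$ is diagonalizable with integer eigenvalues between $\lambda_j$ and $\lambda_i$. A rank one matrix $u\in\mathfrak l$ with nonzero trace is conjugate in $\mathfrak l$ to $\operatorname{tr}(u)E_{ii}$. Therefore
$$\prod_{m=\lambda_j}^{\lambda_i}\big(u-m\operatorname{tr}u\big)\,v_\lambda=0.\tag{3}$$
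By continuity, (3) holds for all $u\in\mathfrak l$ of rank at most one.

Take $u=\sum_{a\in I_{ij},\,b\in J_{ij}}x_ay_bE_{ba}$ with complex $x_a,y_b$. By (2) and (3), $u^Nv_\lambda\in F_{N-1}$. Write $u=u_-+u_+$, where $u_-=\sum_{G_{ij}}x_ay_bf_{ab}$ and $u_+\in\mathfrak q$ is upper triangular. In a word of length $N$ in $u_-$ and $u_+$, any factor $u_+$ can be moved to the right end modulo $U(\mathfrak q)_{\le N-1}$. Using (2) again, we get $u_-^Nv_\lambda\in F_{N-1}$. ∎

Put $\kappa(s)=\sum_{(a,b)}ab\,s_{ab}$.

**Proposition 3.** *Modulo $\mathcal I$, each monomial $f^s$ with $s\notin S_A(\lambda)$ is a linear combination of monomials $f^t$ with $t\in S_A(\lambda)$, $|t|=|s|$ and $\kappa(t)<\kappa(s)$.*

*Proof.* Choose $(i,j)$ and $C$ by Lemma 1. Choose an integer vector $0\le s'\le s$ supported on $C$ with $|s'|=N=\lambda_i-\lambda_j+1$. One coefficient of (1) is
$$\sum_t\frac{N!}{t!}f^t,\qquad t!=\prod_\alpha t_\alpha!,$$
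where $t\in\mathbb Z_{\ge0}^{G_{ij}}$ runs over the arrays with the same row and column sums as $s'$.

Among all nonnegative integer $n\times n$ matrices with these sums, $s'$ is the unique maximizer of $\kappa$. Indeed, for $a<a'$ and $b<b'$, moving a unit from each of $(a,b'),(a',b)$ to $(a,b),(a',b')$ increases $\kappa$ by $(a'-a)(b'-b)$. So a maximizer is supported on a chain, and a matrix supported on a chain is determined by its row and column sums.

Multiplying the relation by $f^{s-s'}$ expresses $f^s$ through monomials of the same degree and smaller $\kappa$. Induction on $\kappa$ finishes the proof. ∎

## 4. Linear independence

In this section $A$ is any closed set.

### 4.1. An exterior algebra model

Write $\lambda=\sum_{t\in T}\omega_{k(t)}$ for a finite index set $T$. For $i<j$ we have
$$\lambda_i-\lambda_j=\#\{t:i\le k(t)<j\}.\tag{4}$$
Embed $V(\lambda)$ in $W=\bigotimes_t\Lambda^{k(t)}\mathbb C^n$. Grade $\Lambda^k\mathbb C^n$ by giving a standard wedge monomial the number of its indices greater than $k$ as degree. This grades $W$.

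On $\Lambda^k\mathbb C^n$, the operator $f_{ij}$ has degree 1 if $i\le k<j$ and degree 0 otherwise. So $F_m\subseteq W_{\le m}$. Taking components of degree $m$ defines a graded map
$$\pi:V_A(\lambda)^a\to W,$$
which factors through $\iota$.

Let $\mathcal E$ be the exterior algebra on generators $\xi_{it}$ for $i\le k(t)$ and $\eta_{jt}$ for $j>k(t)$. Set all other $\xi_{it}$ and $\eta_{jt}$ equal to zero. For $i_1,\dots,i_r\le k(t)<j_1,\dots,j_r$, the expressions
$$f_{i_1j_1}\cdots f_{i_rj_r}(e_1\wedge\dots\wedge e_{k(t)})\qquad\text{and}\qquad \xi_{i_1t}\eta_{j_1t}\cdots\xi_{i_rt}\eta_{j_rt}$$
are both alternating in the $i$'s and in the $j$'s. Matching them embeds $W$ in the even part of $\mathcal E$. Under this embedding,
$$\pi(f^sv^a_\lambda)=\theta^s=\prod_{(i,j)\in A}\theta_{ij}^{s_{ij}},\qquad\text{where }\ \theta_{ij}=\sum_t\xi_{it}\eta_{jt}.\tag{5}$$

### 4.2. A consequence of the Knutson–Miller theorem

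Write $[p]=\{1,\dots,p\}$. An *antidiagonal* of length $m\ge1$ is a set of cells $(p_1,q_1),\dots,(p_m,q_m)$ with $p_1<\dots<p_m$ and $q_1>\dots>q_m$. A monomial in variables $z_{pq}$ *contains* it if it is divisible by $z_{p_1q_1}\cdots z_{p_mq_m}$. We use the following result.

**Theorem** (Fulton [Fu]; Knutson–Miller [KM, Theorem B]; see also [MS, Chapters 15–16]). *Let $Y$ be an irreducible closed set of $d\times d$ matrices, stable under left multiplication by invertible lower triangular matrices and right multiplication by invertible upper triangular matrices. Equivalently, $Y$ is the matrix Schubert variety of a partial permutation. Let $r(p,q)$ be the maximal rank on $Y$ of the corner $[p]\times[q]$. Then the minors of size $r(p,q)+1$ in these corners form a Gröbner basis of the vanishing ideal of $Y$, for any term order that selects the antidiagonal term of each minor.*

In particular, every nonzero polynomial vanishing on $Y$ has a monomial that contains an antidiagonal of length $r(p,q)+1$ in some corner $[p]\times[q]$.

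**Lemma 4.** *Let $\rho:[d]\to[n]$ be weakly decreasing and $\gamma:[d]\to[n]$ weakly increasing. Let $D\subseteq[d]^2$ be closed under decreasing either coordinate. Let $L,M$ range over the complex matrices indexed by $[d]\times T$ with*
$$L_{pt}=0\ \text{ if }\rho(p)>k(t),\qquad M_{qt}=0\ \text{ if }\gamma(q)\le k(t).\tag{6}$$
*Suppose a nonzero polynomial $g$ in the variables $z_{pq}$, $(p,q)\in D$, vanishes on all matrices $LM^{\mathsf T}$. Then for some $(p,q)\in D$, a monomial of $g$ contains an antidiagonal in $[p]\times[q]$ of length greater than $\#\{t:\rho(p)\le k(t)<\gamma(q)\}$.*

*Proof.* Let $Y$ be the closure of the set of matrices $Z=LM^{\mathsf T}+N$, where $N$ is any matrix supported outside $D$. It is irreducible, and $g$ vanishes on it. Condition (6) says that each column of $L$ and of $M$ is supported on a prescribed final segment of $[d]$. The complement of $D$ is closed under increasing either coordinate. So $Y$ is stable under the two triangular groups, and the theorem applies.

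Choose $(p,q)$, with $p+q$ minimal, such that a monomial of $g$ contains an antidiagonal of length $r(p,q)+1$ in $[p]\times[q]$. Put $r=r(p,q)$, and give empty corners rank 0. Deleting a row or a column removes at most one cell of an antidiagonal. Minimality therefore gives
$$r(p-1,q)=r(p,q-1)=r.$$
Let $\Omega$ be the dense open set of parameters $(L,M,N)$ at which all three corners have rank $r$.

*We claim that $(p,q)\in D$.* Otherwise, start at a point of $\Omega$ and vary $N_{pq}$. The last row of the corner $[p]\times[q]$ must remain in the span of its first $p-1$ rows. So $(0,\dots,0,1)$ lies in the row space of this corner. Deleting the last column then lowers the rank, which contradicts the definition of $\Omega$.

Put $T'=\{t:\rho(p)\le k(t)<\gamma(q)\}$. *We claim that $r\ge|T'|$.* Since $(p,q)\in D$, condition (6) shows that the corner $[p]\times[q]$ of $Z$ equals $L'M'^{\mathsf T}$, where $L'$ and $M'$ are the restrictions to $[p]\times T'$ and $[q]\times T'$. The last rows of $L'$ and $M'$ are unconstrained.

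Start at a point of $\Omega$ and vary the last row of $L'$. As before, the row space of $M'^{\mathsf T}$ must lie in the span of the first $p-1$ rows of the corner. So $\operatorname{rank}M'\le r$ on $\Omega$, and hence for all parameters. At a point of $\Omega$, the first $q-1$ rows of $M'$ have rank at least $r$. If $r<|T'|$, we could choose the last row of $M'$ to raise its rank above $r$. This proves the second claim and the lemma. ∎

### 4.3. From anticommuting to commuting variables

**Proposition 5.** *The elements $\theta^s$, $s\in S_A(\lambda)$, are linearly independent.*

*Proof.* Suppose $\sum_sc_s\theta^s=0$ is a nontrivial relation, with $c_s=0$ for $s\notin S_A(\lambda)$. The algebra $\mathcal E$ is multigraded by counting the factors $\xi_{i\bullet}$ for each $i$ and $\eta_{j\bullet}$ for each $j$. So we may assume that all $s$ in the relation have the same row sums $\mu_i$ and column sums $\nu_j$. Their common degree $d$ is positive.

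*Step 1: polarization.* Choose $\rho:[d]\to[n]$ weakly decreasing and $\gamma:[d]\to[n]$ weakly increasing, with $|\rho^{-1}(i)|=\mu_i$ and $|\gamma^{-1}(j)|=\nu_j$. For $\sigma\in S_d$ put
$$s(\sigma)_{ij}=\#\{p:\rho(p)=i,\ \gamma(\sigma(p))=j\}.$$
Every nonnegative integer matrix with the given sums arises in this way.

Take new exterior generators $\xi'_{pt},\eta'_{qt}$, set to zero in the same cases as $L_{pt},M_{qt}$ in (6). Put $\theta'_{pq}=\sum_t\xi'_{pt}\eta'_{qt}$. Apply to the relation the algebra homomorphism
$$\xi_{it}\mapsto\sum_{\rho(p)=i}\xi'_{pt},\qquad \eta_{jt}\mapsto\sum_{\gamma(q)=j}\eta'_{qt}.$$
Take the component in which each row index $p$ and each column index $q$ occurs exactly once. The $\theta'_{pq}$ commute, so we obtain
$$\sum_{\sigma\in S_d}c_{s(\sigma)}\,s(\sigma)!\prod_p\theta'_{p,\sigma(p)}=0.\tag{7}$$

*Step 2: the sign twist.* Reordering the anticommuting factors gives
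$$\prod_p\theta'_{p,\sigma(p)}=(-1)^{\binom d2}\operatorname{sgn}(\sigma)\sum_{\tau:[d]\to T}\xi'_{1,\tau(1)}\cdots\xi'_{d,\tau(d)}\;\eta'_{1,\tau\sigma^{-1}(1)}\cdots\eta'_{d,\tau\sigma^{-1}(d)} .$$
Distinct nonzero ordered monomials of this form are linearly independent. After expanding (7) in this way, we may therefore replace $\xi',\eta'$ by the commuting entries of $L,M$. The sum over $\tau$ becomes $\prod_p(LM^{\mathsf T})_{p,\sigma(p)}$. Hence the nonzero polynomial
$$g=\sum_{\sigma\in S_d}\operatorname{sgn}(\sigma)\,c_{s(\sigma)}\,s(\sigma)!\prod_pz_{p,\sigma(p)}$$
vanishes on all matrices $LM^{\mathsf T}$.

*Step 3: a violated inequality.* Put
$$D=\{(p,q):\ a\le\rho(p)\text{ and }\gamma(q)\le b\text{ for some }(a,b)\in A\}.$$
This set is closed under decreasing either coordinate. The polynomial $g$ involves only variables indexed by $D$, because each $s$ in the relation is supported on $A$.

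Lemma 4 gives $(p,q)\in D$ and $\sigma$ with $s=s(\sigma)\in S_A(\lambda)$, such that the graph of $\sigma$ contains an antidiagonal in $[p]\times[q]$ of length
$$m>\#\{t:\rho(p)\le k(t)<\gamma(q)\}.$$
Along the antidiagonal, both $\rho$ and $\gamma$ weakly decrease. Its image under $\rho\times\gamma$ is therefore a chain $C\subseteq A$, and $\sum_{\alpha\in C}s_\alpha\ge m$.

The span $(i,j)$ of $C$ satisfies $\rho(p)\le i<j\le\gamma(q)$. Since $(p,q)\in D$, the chain is admissible. By (4), $m>\lambda_i-\lambda_j$. This contradicts $s\in S_A(\lambda)$. ∎

## 5. Proof of Theorem A, except part 5

By (5) and Proposition 5, the vectors $f^sv_\lambda^a$, $s\in S_A(\lambda)$, have linearly independent images under $\pi$, for every closed $A$.

**Parts 1–3.** Let $A$ be locally triangular. By Lemma 2, $S(\mathfrak n_A)/\mathcal I$ surjects onto $V_A(\lambda)^a$. By Proposition 3 it is spanned by the $f^s$ with $s\in S_A(\lambda)$. This proves parts 1 and 2, and shows that $\pi$ is injective. The map $\pi$ factors through $\iota$, and the map $\pi$ for $\lambda+\mu$ factors through the Cartan map. This proves part 3.

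**Necessity.** Suppose the definition fails for crossing roots $(a,b),(c,d)\in A$. Take $\lambda=\omega_c$. The vector $f_{ab}f_{cd}v_\lambda$ is nonzero. Points of $S_A(\omega_c)$ are supported on roots $(i,j)$ with $i\le c<j$. So the only candidates for a basis monomial of this weight are $f_{ab}f_{cd}$ and $f_{ad}f_{cb}$. The first violates the inequality of the admissible chain $\{(a,b),(c,d)\}$. The second uses a root outside $A$. So the vectors do not span.

**Part 4.** For any closed $A$ and $\ell\in V_A(\lambda)^*$, consider the function $h\mapsto\ell(hv_\lambda)$ on $\exp(\mathfrak n_A)$. The powers $u^e$, with $u\in\mathfrak n_A$ and $e\le m$, span $U(\mathfrak n_A)_{\le m}$. Hence
$$\text{this function vanishes to order greater than $m$ at the identity}\iff\ell(F_m)=0.\tag{8}$$

Use exponential coordinates $x_\alpha$, and let $R_k\subseteq\mathbb C[x]$ be the space of these functions for the weight $k\lambda$. Then $R=\bigoplus_kR_kz^k\subseteq\mathbb C[x,z]$ is the homogeneous coordinate ring of $X_A(\lambda)$. By (8), its associated graded ring for the order of vanishing is $R^a=\bigoplus_kR^a_kz^k$, where
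$$R^a_k=\Big\{\sum_s\ell(f^sv^a_{k\lambda})\frac{x^s}{s!}\ :\ \ell\in(V_A(k\lambda)^a)^*\Big\}.$$
Multiplication in $R^a$ is dual to the Cartan maps. By part 3, $R^a$ is generated by $R_1^az$, so it is the homogeneous coordinate ring of $X^a_A(\lambda)$. The Rees algebra of the filtration gives the first flat degeneration.

Choose a term order that compares first the degree in $z$, then the degree in $x$, then $-\kappa$, and breaks ties lexicographically. By Proposition 3, the basis of $R_k^a$ dual to the basis of part 1 has leading monomials $x^s$, $s\in S_A(k\lambda)$. Since $P_A(k\lambda)=kP_A(\lambda)$, the initial algebra of $R^a$ is the semigroup ring of all lattice points in the rational cone over $P_A(\lambda)\times\{1\}$.

This semigroup ring is finitely generated and normal, and it is Cohen–Macaulay by [Ho]. By [CHV, §2], an algebra with a finitely generated initial algebra degenerates flatly to it, and inherits normality and the Cohen–Macaulay property from it. This proves part 4. ∎

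## 6. The Minkowski property

**Proof of Theorem A(5).** The inclusion $S_A(\lambda)+S_A(\mu)\subseteq S_A(\lambda+\mu)$ is clear. We show that every $s\in S_A(\lambda)$ can be written as
$$s=\sum_{t\in T}s^t,\qquad s^t\in S_A(\omega_{k(t)}).\tag{9}$$
This gives additivity. As $P_A(m\lambda)=mP_A(\lambda)$, it also shows that the rational polytope $P_A(\lambda)$ is a normal lattice polytope.

By definition, $S_A(\omega_k)$ consists of the indicator vectors of sets of roots $(i,j)\in A$ with $i\le k<j$, no two of which form an admissible chain.

We use induction on the number of maximal roots. If there is at most one, then $A$ is triangular and (9) is the additivity proved in [Fo]. Otherwise let $(a,b),(c,d)$ be the last two maximal roots. Let $A'$ and $A''$ consist of the roots of $A$ contained in $(1,b)$ and in $(c,d)$, respectively. Both are locally triangular and thin, and both have fewer maximal roots than $A$.

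We have $A=A'\cup A''$, and the admissible chains of $A$ are those of $A'$ together with those of $A''$. By induction,
$$s|_{A'}=\sum_tp^t,\qquad s|_{A''}=\sum_tq^t,$$
with $p^t\in S_{A'}(\omega_{k(t)})$ and $q^t\in S_{A''}(\omega_{k(t)})$. It suffices to make the two decompositions agree on $K=A'\cap A''$, since they then glue to give (9).

If $K$ is empty there is nothing to do. Otherwise $c<b$, and $K$ is an admissible chain of both sets. So each $p^t|_K$ and each $q^t|_K$ is zero or a unit vector, and it is zero unless $t$ lies in $T_0=\{t:c\le k(t)<b\}$. Both families sum to $s|_K$. Hence there is a permutation $\sigma$ of $T_0$ with $p^t|_K=q^{\sigma(t)}|_K$ for all $t\in T_0$.

Suppose $A$ has no root $(i,j)$ with $c<i<b<j$. We check that $q^{\sigma(t)}\in S_{A''}(\omega_{k(t)})$ for $t\in T_0$. Let $(i,j)$ be in its support.

* If $(i,j)\in K$, it is in the support of $p^t$, so $i\le k(t)<j$.
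* Otherwise $j>b$ and $c\le i\le k(\sigma(t))<b$. This forces $i=c$, and again $i\le k(t)<j$.

So we may replace $q^t$ by $q^{\sigma(t)}$. In the other case of thinness, the symmetric argument allows us to replace $p^t$ by $p^{\sigma^{-1}(t)}$. ∎

**Remarks.** For $n\le5$, every locally triangular set is thin. Indeed, $b-c\le2$, so the roots contained in $(c,b)$ form a chain. The second condition could fail only if $n=5$ and $(1,3),(3,5)\in A$. But then $(1,5)$ would be the only maximal root.

Part 5 does need an extra hypothesis. For $w=351624$, the exponent of $f_{13}f_{25}f_{46}$ lies in $S_A(\omega_2+\omega_4)$ but not in $S_A(\omega_2)+S_A(\omega_4)$. The root $(1,3)$ would have to belong to the first summand and $(4,6)$ to the second, and $(2,5)$ forms an admissible chain with each.

## 7. Proof of Theorem C

Let $A=\operatorname{Inv}(w)$. Let $X$ be the upper unitriangular matrix with entries $x_{ij}$, where $x_{ij}=0$ for $(i,j)\in\Phi\setminus A$. Its transpose is the general element of $\exp(\mathfrak n_A)=1+\mathfrak n_A$. We may use these coordinates in (8), since the order of vanishing does not depend on coordinates.

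Row reduce the first $k$ rows of $X$ to the form $(1_k\mid Y^{(k)})$, keeping the column labels $k+1,\dots,n$. Write $[I|J]_k$ for the minors of $Y^{(k)}$. Up to sign, the minors of size $r$ are the coordinates of $X^{\mathsf T}v_{\omega_k}$ of degree $r$ in the grading of §4.1. So the functions in (8) are the linear combinations of the products $\prod_t[I_t|J_t]_{k(t)}$.

We have $Y^{(k)}_{ij}=x_{ij}+(\text{higher terms})$. Hence $[I|J]_k$ equals $\Delta(I|J)=\det(x_{ij})_{i\in I,j\in J}$ plus terms of degree greater than $|I|$.

**(1)** For $w=645231$, the only roots outside $A$ are $(2,3)$ and $(4,5)$. Consider
$$H=[1|5]_1\,[1,2|3,6]_2\,[1,2|5,6]_4\,[4|6]_5-[1|3]_1\,[1,2|5,6]_2\,[1,4|5,6]_4\,[2|6]_5 .$$
Both products have lowest term $x_{13}x_{15}x_{26}x_{46}\,\Delta(1,2|5,6)$, of degree 6. So $H$ vanishes to order at least 7.

Set $x_{13}=x_{16}=x_{25}=x_{26}=x_{35}=x_{46}=1$ and all other variables to 0. The first product vanishes, and the factors of the second are $1,-1,-1,1$. So $H\ne0$. By (8), $F_6\neq V_A(\lambda)$. Thus $V_A(\lambda)^a$ is nonzero in some degree at least 7.

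The top degree of $W$ is $1+2+2+1=6$. By §5 applied to $\Phi$, the module $V(\lambda)^a$ embeds in $W$. So $\iota$ is not injective.

By Theorem B(2), each $V_w(\omega_k)^a$ embeds in $V(\omega_k)^a$, so its degrees are at most $\min(k,6-k)$. A Minkowski additive family of monomial bases would therefore give a basis of $V_w(\lambda)^a$ in degrees at most 6. This is impossible.

**(2)** For $w=(8,10,4,6,9,2,5,7,1,3)$ we have $x_{15}=x_{37}=x_{38}=x_{48}=x_{6,10}=0$. Consider
$$\begin{aligned}H={}&[1,2|5,8]_2\,[1,2|9,10]_2\,[1,2,3|7,8,10]_5\,[3,4|9,10]_8\,[1,6|9,10]_8\\&-[1,2|5,10]_2\,[1,2|7,8]_2\,[1,3,4|8,9,10]_5\,[3,6|9,10]_8\,[1,2|9,10]_8 .\end{aligned}$$
Both products have the lowest term
$$x_{25}x_{69}x_{18}x_{1,10}x_{3,10}\;\Delta(1,2|7,8)\,\Delta(1,2|9,10)\,\Delta(3,4|9,10),$$
of degree 11. By (8), the functional on $V_A(\lambda)$ defining $H$ kills $F_{11}$.

Suppose $\iota$ were injective. Then $\pi$ would be injective, so $F_{11}=V_A(\lambda)\cap W_{\le11}$. The functional would extend to a functional on $W$ that kills $W_{\le11}$. Thus $H$ would be a linear combination of products of five minors, with $k=2,2,5,8,8$, whose sizes add up to at least 12. Minors with $k=2$ or $k=8$ have size at most 2. So every such product would contain a minor of $Y^{(5)}$ of size at least 4, and $H$ would vanish wherever $\operatorname{rank}Y^{(5)}\le3$.

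Now set $x_{ij}=1$ at the inversions
$$(1,3),\ (1,8),\ (1,9),\ (2,5),\ (2,7),\ (2,9),\ (2,10),\ (3,10),\ (4,7),\ (4,9),\ (6,9),$$
and set all other variables to 0. With columns $6,\dots,10$,
$$Y^{(5)}=\begin{pmatrix}0&0&1&1&-1\\0&1&0&1&1\\0&0&0&0&1\\0&1&0&1&0\\0&0&0&0&0\end{pmatrix}.$$
Its second row is the sum of the third and fourth, so its rank is 3.

At this point $Y^{(2)}$ has entries $x_{ij}$, and rows $1,3,4,6$ of $Y^{(8)}$ are $(1,-1),(0,1),(1,0),(1,0)$. The factors of the first product in $H$ are $-1,1,-1,-1,1$. The second product vanishes because $[1,2|5,10]_2=0$. So $H=-1$ at this point, a contradiction. ∎

## References

* [BF] R. Biswal, G. Fourier, *Minuscule Schubert varieties: poset polytopes, PBW-degenerated Demazure modules, and Kogan faces*, arXiv:1410.1126.
* [BFK] G. Balla, G. Fourier, K. Kambaso, *PBW filtration and monomial bases for Demazure modules in types A and C*, arXiv:2205.01747.
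* [CFF] R. Chirivì, X. Fang, G. Fourier, *Degenerate Schubert varieties in type A*, arXiv:1808.01594.
* [CHV] A. Conca, J. Herzog, G. Valla, *Sagbi bases with applications to blow-up algebras*, J. Reine Angew. Math. 474 (1996), 113–138.
* [FFL] E. Feigin, G. Fourier, P. Littelmann, *PBW filtration and bases for irreducible modules in type $A_n$*, Transform. Groups 16 (2011), 71–89.
* [Fo] G. Fourier, *PBW-degenerated Demazure modules and Schubert varieties for triangular elements*, arXiv:1408.6939.
* [Fu] W. Fulton, *Flags, Schubert polynomials, degeneracy loci, and determinantal formulas*, Duke Math. J. 65 (1992), 381–420.
* [GR] V. Gasharov, V. Reiner, *Cohomology of smooth Schubert varieties in partial flag manifolds*, J. London Math. Soc. 66 (2002), 550–562.
* [Ho] M. Hochster, *Rings of invariants of tori, Cohen–Macaulay rings generated by monomials, and polytopes*, Ann. of Math. 96 (1972), 318–337.
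* [Ka] K. Kambaso, *Homogeneous bases for Demazure modules*, arXiv:2007.11054.
* [KM] A. Knutson, E. Miller, *Gröbner geometry of Schubert polynomials*, Ann. of Math. 161 (2005), 1245–1318.
* [LS] V. Lakshmibai, B. Sandhya, *Criterion for smoothness of Schubert varieties in $SL(n)/B$*, Proc. Indian Acad. Sci. Math. Sci. 100 (1990), 45–52.
* [MS] E. Miller, B. Sturmfels, *Combinatorial Commutative Algebra*, Graduate Texts in Mathematics 227, Springer, 2005.
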